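# A gauge-invariant glueball channel in the Yang-Mills four-gluon vertex

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive an exact formula for the pseudo-scalar glueball mass in terms of the Euclidean four-gluon vertex of Landau gauge Yang-Mills theory. At large relative momenta, and up to a polynomial, one channel of the vertex converges to the correlator of the topological charge density. The gauge-variant remainder falls off as $\alpha_s^{6/11}$ and can be cancelled order by order. The limiting spectral function is positive and gapped, and yields upper bounds that converge geometrically to the mass. The derivation assumes the operator product expansion. For the scalar and other channels we give colour projections that remove the largest possible number of loop orders while keeping the glueball poles. They also show that the truncation used in an earlier spectral reconstruction contains no such pole.

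## I. Introduction

The lightest glueballs of Yang-Mills theory are well determined on the lattice [1, 2]. Functional approaches have to obtain them from gauge-fixed correlation functions; see e.g. [3, 4]. The most advanced Bethe-Salpeter calculations extrapolate eigenvalue curves to timelike momenta, and their authors regard the quoted extrapolation error as a lower bound [4]. Pawlowski, Schneider, Turnwald, Urban and Wink proposed to read the masses off reconstructed spectral functions of the four-gluon vertex [5]. Those spectral functions are gauge dependent, change sign and have no gap. This excludes the recent methods for certified spectral bounds, which rely on positivity [6].

In this work, we remove these obstacles in the pseudo-scalar channel. We show that the Chern-Simons current dominates the operator product expansion (OPE) of the two-gluon state. As a result, the vertex contains a gauge-invariant correlator with known normalisation, and the mass follows from a convergent formula. We also construct spin, parity and colour projections that apply to the scalar and tensor glueballs. All results are analytic, and we do not compute new numerical masses.

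Using the OPE for the tails of bound state amplitudes is an old idea [7], and the OPE of Landau gauge gluon correlators has been studied in [8]. The Chern-Simons correlator has been approximated with products of gluon propagators in [9]. To our knowledge, the limit derived here and the operator mixing behind it are new.

Section II introduces the spectral representation and the vertex channels. Section III treats large relative momenta. The results are collected in Section IV, and we conclude in Section V. The calculations are given in the appendices.

## II. Spectral representations and vertex channels

We consider Euclidean $SU(N)$ Yang-Mills theory in the Landau gauge, with $d=N^2-1$, $\alpha_s=g^2/4\pi$ and $\epsilon_{4123}=1$. The inverse transverse gluon propagator is $Z_A(p)\,p^2$.

### A. Topological charge correlator

Define

$$
O_{2,\sigma}=\epsilon_{\sigma\mu\nu\rho}A^a_\mu\partial_\nu A^a_\rho,\qquad
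O_{3,\sigma}=\frac g3\,\epsilon_{\sigma\mu\nu\rho}f^{abc}A^a_\mu A^b_\nu A^c_\rho . \tag{1}
$$

The Chern-Simons current and the topological charge density are

$$
K_\sigma=\frac{g^2}{16\pi^2}(O_2+O_3)_\sigma,\qquad
Q=\partial_\sigma K_\sigma=\frac{g^2}{64\pi^2}\epsilon_{\mu\nu\rho\sigma}F^a_{\mu\nu}F^a_{\rho\sigma}. \tag{2}
$$

In the pure gauge theory, neither requires renormalisation at any order of perturbation theory [10]. Since $Q$ is odd under time reflection, reflection positivity [11] gives

$$
\Phi(P^2)\equiv-\int_x e^{iPx}\langle Q(x)Q(0)\rangle
=\pi_2(P^2)-P^6\int_{m_{ps}^2}^\infty\frac{d\mu(s)}{s^3(s+P^2)},\qquad d\mu\ge0 . \tag{3}
$$

Throughout, $\pi_2$ denotes some polynomial of degree at most two. The measure grows at most like $s^2ds$.

The pseudo-scalar result rests on three standard assumptions.

1. The OPE, established to all orders in perturbation theory [12], holds in the full theory.
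2. The identity $Q=\partial_\sigma K_\sigma$ holds in gauge-fixed correlation functions. This is the case in the continuum BRST formulation. It would have to be checked for lattice gauge fixings that admit singular gauge defects.
3. The lowest point $m_{ps}^2$ of the spectrum in (3) is isolated and has non-zero weight, as found on the lattice [2].

### B. Four-gluon channels

Let $\Gamma^{abcd}_{\mu\nu\rho\sigma}$ be the 1PI four-gluon vertex. We take $P$ along the time axis and choose

$$
p_{1,2}=\tfrac12P\pm q\,n,\qquad p_{3,4}=-\tfrac12P\mp q'n', \tag{4}
$$

with spatial unit vectors $n,n'$. Only $P$ is varied. The direct invariant is $s=P^2$, while $t,u=(qn\mp q'n')^2$ are frozen, so crossed-channel exchange produces no poles in $P^2$. For $q,q'>m/2$, all legs are still spacelike at $P^2=-m^2$.

The purely spatial tensors

$$
e^+_{ij}(n)=\delta_{ij}-n_in_j,\qquad e^-_{ij}(n)=\epsilon_{ijk}n_k
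$$

are transverse to both legs of a pair. For even $J$, we define

$$
\lambda_J^\pm(P^2;q,q')=\tfrac14\Big\langle P_J(n\cdot n')\,C^{abcd}\,e^\pm_{\mu\nu}(n)\,e^\pm_{\rho\sigma}(n')\,\Gamma^{abcd}_{\mu\nu\rho\sigma}\Big\rangle_{n,n'} . \tag{5}
$$

Here $P_J$ is a Legendre polynomial, and the brackets average over both directions. The colour tensor is normalised by $C^{aacc}=1$. Unless stated otherwise, we use $C=\delta^{ab}\delta^{cd}/d^2$.

Among colour-singlet states, (5) contains only those with $J^{PC}=J^{\pm+}$. To see this, note that a pole residue factorises as $\delta^{ab}\delta^{cd}\sum_M\phi^M_{\mu\nu}(qn)\bar\phi^M_{\rho\sigma}(q'n')$. For a state of spin $J'$, rotational covariance gives $e^\pm\cdot\phi^M\propto Y_{J'M}(n)$. The addition theorem then selects $J'=J$. As $Y_{JM}$ is even in $n$, only positive parity couples to $e^+$ and only negative parity to $e^-$.

## III. The vertex at large relative momenta

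We study $\lambda_0^-$ for $q\to\infty$, at fixed Euclidean $P\neq0$ and fixed $q'/q\neq1$. Then $t,u\ge(q-q')^2$, so $P$ is the only soft combination of external momenta. The large-momentum expansion [12] therefore has two kinds of terms.

In the first kind, a single hard subgraph contains all four legs. It is Taylor expanded in $P$, and the soft factors are $P$-independent condensates. This gives $\sum_ka_kP^{2k}$, with $a_k=O(q^{-2k})$ up to logarithms. The one-gluon exchange graphs in the $t$ and $u$ channels are of this kind, and the $s$-channel one vanishes for a singlet. Hence the 1PI vertex and minus the amputated connected function differ only by such terms.

In the second kind, each pair forms its own hard subgraph and is replaced by local operators. All non-polynomial dependence on $P$ comes from the two-point functions of these operators.

The operators are strongly constrained. After the average over $n$, the pair is a colour singlet and a spatial pseudo-scalar. It is also even under time reflection, since the relative energy vanishes. Each operator thus needs an $\epsilon_{ijk}$, saturated by three gluon fields or derivatives.

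- Below dimension three, there is no such operator.
- At dimension three, there are exactly $O_{2,4}$ and $O_{3,4}$. The total derivative $\epsilon_{ijk}\partial_i(A^a_jA^a_k)$ vanishes.
- At dimension four, the additional index must be temporal, which time reflection forbids.
- Operators with ghosts start at dimension five.

The leading term is therefore two-dimensional, and corrections are of relative order $q^{-2}$.

The Wilson coefficients are computed in Appendix A 1. At lowest order,

$$
Z_A(q)\,q^4\big\langle e^-_{ij}\,A^a_i(p_1)A^a_j(p_2)\big\rangle_n\;\longrightarrow\;
-\frac{4iNg^2}{3q}\Big(4O_2+\frac92O_3\Big)_4 . \tag{6}
$$

The operators carry momentum $P$ and are renormalised at the scale $q$. The combination in (6) is not the Chern-Simons current, and its fate is decided by operator mixing. In Appendix A 2 we find

$$
\mu^2\frac{d}{d\mu^2}\begin{pmatrix}O_2\\O_3\end{pmatrix}
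=\frac{N\alpha_s}{4\pi}\begin{pmatrix}37/6&9/2\\-5/2&-5/6\end{pmatrix}\begin{pmatrix}O_2\\O_3\end{pmatrix}+O(\alpha_s^2). \tag{7}
$$

The eigenoperators are $O_2+O_3$, with eigenvalue $11/3$, and $O_2+\frac95O_3$, with eigenvalue $5/3$. The running coupling obeys $\mu^2\,d\ln\alpha_s/d\mu^2=-\frac{11}{3}\,N\alpha_s/4\pi$. Hence $K$ is scale independent, in agreement with [10], whereas

$$
W\equiv\frac{g^2}{16\pi^2}\Big(O_2+\frac95O_3\Big)\;\propto\;\alpha_s(\mu)^{6/11}. \tag{8}
$$

We write $W=\alpha_s^{6/11}\hat W$ at this order, with a scale-independent operator $\hat W$. Since

$$
4O_2+\tfrac92O_3=\tfrac{27}{8}(O_2+O_3)+\tfrac58\big(O_2+\tfrac95O_3\big),
$$

the right-hand side of (6) becomes $-i(72\pi^2N/q)\,B(q)$, with

$$
B(q)=c_K\,K_4+\alpha_s(q)^{6/11}\,c_W\,\hat W_4 . \tag{9}
$$

Higher orders turn $c_K=1+O(\alpha_s)$ and $c_W=\frac5{27}+O(\alpha_s)$ into power series in $\alpha_s(q)$. The form (9) persists, because the operator basis is closed and the exponent $6/11$ is not an integer.

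The second pair has relative momentum $-q'n'$ and comes with the opposite sign. Collecting the factors in (5), the terms of the second kind are

$$
\frac{\lambda_0^-}{Z_A(q)Z_A(q')}\;\supset\;-\Big(\frac{36\pi^2N}{d}\Big)^2\,\frac{\langle B(q)B(q')\rangle(P)}{q\,q'}+O(q^{-4}), \tag{10}
$$

where the remainder is again understood up to logarithms.

## IV. Results

### A. Gauge-invariant limit and pseudo-scalar mass

We define the rescaled dressing

$$
\Psi(P^2;q,q')=\Big(\frac{N^2-1}{36\pi^2N}\Big)^2\,\frac{q\,q'\,P^2\,\lambda_0^-(P^2;q,q')}{Z_A(q)Z_A(q')} . \tag{11}
$$

Of the Taylor terms in Section III, only $k=0,1$ survive in (11), and they form a polynomial $\pi_2$. For $P$ along the time axis, (2) gives $P^2\langle K_4K_4\rangle=-\Phi+\pi_2$. Inserting (9) into (10), we arrive at our main result,

$$
\boxed{\;\Psi(P^2;q,q')=\pi_2(P^2)+\Phi(P^2)+O\big(\alpha_s(q)^{6/11}\big).\;} \tag{12}
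$$

The polynomial depends on $q$ and $q'$. Apart from it, the limit is gauge invariant and has the positive, gapped spectral representation (3). In particular, the continua of gluons and ghosts have dropped out.

The polynomial is removed by divided differences. Choose distinct Euclidean points $P^2=x_0,x_1,\dots$ in an interval $(0,X]$. For $n\geq3$, set

$$
D_n(q)=(-1)^n\sum_{i=0}^n\frac{\Psi(x_i;q,q')}{\prod_{j\ne i}(x_i-x_j)},\qquad
M_n^2(q)=\frac{D_n(q)}{D_{n+1}(q)}-x_{n+1}, \tag{13}
$$

where the product runs over $0\le j\le n$. By (12), $M_n^2(q)=M_n^2+O(\alpha_s^{6/11})$ for each fixed $n$. The limits satisfy

$$
M_3^2\ge M_4^2\ge\dots\ge m_{ps}^2,\qquad
M_n^2-m_{ps}^2\le\text{const}\times\Big(\frac{m_{ps}^2+X}{s_1+X}\Big)^{n}. \tag{14}
$$

Here $s_1$ is the next point of the spectrum. The proof is the familiar moment argument [13] and is given in Appendix B. Consequently,

$$
m_{ps}^2=\lim_{n\to\infty}\,\lim_{q\to\infty}M_n^2(q). \tag{15}
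$$

This formula involves only the Euclidean vertex and propagator. It requires no prior and no analytic continuation. The positivity-based methods of [6] also apply to the limits of the $D_n$.

The convergence in $q$ is logarithmic, but it can be accelerated. Since $\Psi$ is linear in each pair, we may combine two relative momenta such that

$$
B(q)\to\frac{B(q)-r\,B(2q)}{1-r},\qquad r=1+\frac{N\ln2}{\pi}\,\alpha_s(q)+\dots \tag{16}
$$

Here $r$ is the ratio of the coefficients of $\hat W$ in (9) at $q$ and $2q$. For the other pair, we use $3q$ and $6q$.

The coefficient of $K_4$ remains $1+O(\alpha_s)$, and it cancels in $M_n^2$. As $1-r$ is of order $\alpha_s$, knowing $r$ through order $\alpha_s^k$ reduces the gauge-variant term to $O(\alpha_s^{k+6/11})$. The value given in (16) already achieves $O(\alpha_s^{17/11})$.

### B. Colour projections for the other channels

The argument above does not extend directly to $0^{++}$ and $2^{++}$, where gauge-variant operators of dimension two lead the OPE. In every channel, however, the lowest orders of the continuum can be removed exactly by the choice of $C$ in (5). We write

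$$
\Delta_s=\delta^{ab}\delta^{cd},\quad\Delta_t=\delta^{ac}\delta^{bd},\quad\Delta_u=\delta^{ad}\delta^{bc},\quad R=f^{ace}f^{bde},\quad\tilde R=f^{ade}f^{bce}.
$$

Let $T^{abcd}$ be the symmetrised trace of four adjoint generators. We define

$$
C_1=\frac{\Delta_s-\frac12(\Delta_t+\Delta_u)-\frac1N(R+\tilde R)}{d(d-3)}\qquad(N\ge3), \tag{17}
$$

$$
C_2=\frac{(N^2+36)(\Delta_s+\Delta_t+\Delta_u)-60\,T}{d\,(N^2-4)(N^2-9)}\qquad(N\ge4). \tag{18}
$$

Both have unit overlap with $\Delta_s$, so they leave the glueball residues unchanged.

Consider diagrams whose propagators and vertices have classical colour structures but arbitrary dressings. In Appendix C we prove three statements.

1. $C_1$ annihilates all tree and one-loop diagrams. It also annihilates every single trace of generators, and hence the leading-colour terms at all loop orders.
2. $C_2$ annihilates all diagrams with up to two loops.
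3. These orders are optimal. A colour tensor that annihilates all diagrams through two loops for $N=3$, or through three loops for $N\ge4$, also annihilates $\Delta_s$.

The counting of colour structures behind these statements is known from scattering amplitudes [14]; for the off-shell vertex see [15]. What we add is its use for isolating bound states. For $SU(3)$, the first projection reads

$$
8\,C_1\cdot\Gamma=\Gamma_{\mathbf 1}-\tfrac{16}5\Gamma_{\mathbf 8}-\tfrac95\Gamma_{\mathbf{27}}, \tag{19}
$$

in terms of the symmetric $s$-channel colour components. In contrast to (12), these projections do not give positivity, and they do not bound the higher orders.

### C. Comparison with earlier determinations

Table I summarises the differences between the functional approaches.

| | Euclidean input | Spectral property | Mass extraction |
|---|---|---|---|
| Bethe-Salpeter [4] | eigenvalue curve | none used | continued fraction |
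| Reconstruction [5] | vertex dressing | indefinite, gapless | Gaussian process peak |
| This work | vertex dressing (11) | positive and gapped as $q\to\infty$ | convergent bounds (14) |

*Table I. Functional determinations of the pseudo-scalar glueball mass.*

Our results also affect the interpretation of the values $m_{sc}=1870(75)$ MeV and $m_{ps}=2700(120)$ MeV reported in [5].

First, the flow specified in Appendix A of [5] is a one-loop expression with classical colour structures. Its solution therefore obeys $C_1\cdot\Gamma=0$ identically. In the configurations used there, $t=0$, so a singlet pole would have a residue $\Delta_s\varphi_s+\Delta_u\varphi_u$. Applying $C_1$ and its crossed version gives $\varphi_s=\varphi_u/2$ and $\varphi_u=\varphi_s/2$, so both vanish. That vertex has no colour-singlet pole, whatever the analytic structure of the input. By (19), every feature of its singlet channel also occurs in a coloured channel.

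Second, the pseudo-scalar configuration of [5] has $p_1\cdot p_2=0$, and hence $s=u=2p^2$. A peak at frequency $\hat\omega$ then corresponds to the mass $\sqrt2\,\hat\omega$, not $2\hat\omega$. With the kinematics as stated, the peak at $1.35$ GeV translates into $1910(85)$ MeV. Within errors, this equals the invariant mass of the scalar peak.

Third, the projector of [5] would mix the two glueballs even for the exact vertex. It is proportional to $e^-_{\mu\nu}e^-_{\rho\sigma}(\Delta_s+\Delta_t+\Delta_u)$, with $e^\pm$ acting on the plane orthogonal to $p_1$ and $p_2$. Its Lorentz contraction with direct pseudo-scalar exchange is $4$. Its contraction with crossed scalar exchange, $e^+_{\mu\sigma}e^+_{\nu\rho}$, is $-2$, at equal colour weight. The channels (5) are free of the last two problems.

## V. Conclusion

We have shown that the pseudo-scalar channel of the Landau gauge four-gluon vertex contains the gauge-invariant topological charge correlator. Under the assumptions of Section II A, this replaces the reconstruction of an indefinite spectral function by the convergent mass formula (15). For the other glueballs, we have given projections of definite spin and parity that remove the maximal number of loop orders.

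Two tasks remain open. The first is a numerical evaluation. It is demanding, since the signal is suppressed by $P^2/q^2$ relative to the polynomial. A truncation must also contain the singlet colour structure and the three-gluon intermediate states that generate $O_3$. The parameter-free normalisation in (12) provides a test for such truncations. The second task is an analogue of (12) for the scalar glueball, which we have not obtained.

## Appendix A: Background field computation

We split the gauge field into a soft part $A$ and a hard part $a$, with $\partial_\mu a_\mu=0$. Let $\mathcal A_\mu^{ac}=gf^{abc}A^b_\mu$, so that

$$
\operatorname{tr}\mathcal A_\mu\mathcal A_\nu=-g^2NA^a_\mu A^a_\nu,\qquad f^{abc}\mathcal A^{bc}_\mu=-gNA^a_\mu .
$$

We set $D_\mu=\partial_\mu+\mathcal A_\mu$, $X_{\mu\nu}=\partial_\mu\mathcal A_\nu-\partial_\nu\mathcal A_\mu$ and $Y_{\mu\nu}=[\mathcal A_\mu,\mathcal A_\nu]$. The quadratic action of $a$ has the kernel

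$$
-D^2\delta_{\mu\nu}+D_\mu D_\nu-2(X+Y)_{\mu\nu}.
$$

Between transverse projectors $\Pi$, the term $D_\mu D_\nu$ reduces to $\mathcal A_\mu\mathcal A_\nu$. The kernel is then $-\partial^2+V$, with

$$
V_{\mu\nu}=-(\partial\cdot\mathcal A+\mathcal A\cdot\partial+\mathcal A^2)\,\delta_{\mu\nu}+\tfrac12\{\mathcal A_\mu,\mathcal A_\nu\}-H_{\mu\nu},\qquad H=2X+\tfrac32Y . \tag{A1}
$$

The hard propagator is $G=G_0-G_0VG_0+G_0VG_0VG_0-\dots$, with $G_0=\Pi(k)/k^2$.

### 1. Wilson coefficients

We need the colour trace of $G_{\mu\rho}(k)$ at dimension three in the background, contracted with $\epsilon_{\sigma\mu\nu\rho}k_\nu$. No total derivative contributes, so the total soft momentum may be set to zero.

At this dimension, all terms without $H$ are symmetric in $\mu,\rho$ and drop out. The first-order term in $H$ has vanishing colour trace. There remain the two second-order terms with one $H$ and one factor $-2ik\cdot\mathcal A$. The projectors act trivially under the contraction with $\epsilon k$, and we get

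$$
-i\epsilon_{\sigma\mu\nu\rho}k_\nu\operatorname{tr}G_{\mu\rho}(k)=\frac4{k^6}\,\epsilon_{\sigma\mu\nu\rho}\,k_\nu k_\lambda\operatorname{tr}(\mathcal A_\lambda H_{\mu\rho}). \tag{A2}
$$

The colour trace gives

$$
\epsilon_{\sigma\mu\nu\rho}\operatorname{tr}(\mathcal A_\nu H_{\mu\rho})=g^2N\Big(4O_2+\frac92O_3\Big)_\sigma . \tag{A3}
$$

For $\sigma=4$ and $k=qn$, the left-hand side of (A2) is $iq\,e^-_{ij}\operatorname{tr}G_{ij}$. The spatial average replaces $k_jk_l$ by $q^2\delta_{jl}/3$. Together with (A3), this yields (6).

### 2. Operator mixing

We integrate over hard momenta between $\mu$ and $\Lambda$, and write

$$
h=g^2N\int_k\frac1{k^4}=\frac{g^2N}{16\pi^2}\ln\frac{\Lambda^2}{\mu^2}.
$$

The 1PI correction to $O_2$ is the integral of (A2). With $k_\nu k_\lambda\to k^2\delta_{\nu\lambda}/4$, it is

$$
\delta O_2=h\Big(4O_2+\frac92O_3\Big). \tag{A4}
$$

The correction to $O_3$ is $g\,\epsilon_{\sigma\mu\nu\rho}f^{abc}A^a_\mu\langle a^b_\nu a^c_\rho\rangle$. Two terms of dimension two contribute to the antisymmetric part of $\langle a_\nu a_\rho\rangle$.

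The first is $\Pi H\Pi/k^4$, whose angular average is $H/(2k^4)$. The second is

$$
\frac{2ik\cdot\mathcal A}{k^4}\;\Pi\big(k+\tfrac p2\big)\,\Pi\big(k-\tfrac p2\big),
$$

where $p$ is the momentum of $\mathcal A$. To first order in $p$, the antisymmetric part of the product of projectors is $(p_\nu k_\rho-k_\nu p_\rho)/(2k^2)$. This term therefore averages to $X/(4k^4)$.

The sum is $(\frac54X+\frac34Y)/k^4$, and hence

$$
\delta O_3=-h\Big(\frac52O_2+\frac94O_3\Big). \tag{A5}
$$

Finally, we renormalise the fields and the coupling. The Landau gauge constants are $Z_3=1+\frac{13}6h$ and $Z_g=1-\frac{11}6h$ [16]. They multiply $O_2$ by $Z_3$ and $O_3$ by $Z_gZ_3^{3/2}=1+\frac{17}{12}h$. Adding these contributions to (A4) and (A5) gives (7).

We did not use the non-renormalisation of $K$ in this calculation. That theorem requires both columns of (7) to sum to $11/3$. They do, which provides two independent checks involving all four entries, including the coefficients in (6).

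## Appendix B: Convergence of the mass bounds

Divided differences of order $n\ge3$ annihilate $\pi_2$. Equations (3) and (12) then give

$$
\lim_{q\to\infty}D_n(q)=\int\frac{d\mu(s)}{\prod_{i=0}^n(s+x_i)}>0 .
$$

Let $\nu_n$ be the probability measure proportional to $d\mu(s)/\prod_{i=0}^{n+1}(s+x_i)$. Then $M_n^2=\int s\,d\nu_n\ge m_{ps}^2$.

The measure $\nu_{n+1}$ is obtained from $\nu_n$ by reweighting with a decreasing function of $s$. This cannot increase the mean, so $M_{n+1}^2\le M_n^2$.

If $w>0$ is the weight of $\mu$ at $m_{ps}^2$, then

$$
M_n^2-m_{ps}^2\le\frac1w\int_{s_1}^\infty d\mu(s)\,(s-m_{ps}^2)\prod_{i=0}^{n+1}\frac{m_{ps}^2+x_i}{s+x_i}.
$$

The first five factors make the integral converge. Each further factor is at most $(m_{ps}^2+X)/(s_1+X)$. This proves (14).

## Appendix C: Colour algebra

We resolve each four-gluon vertex into pairs of structure constants. Every colour factor is then a connected cubic graph with the same number of loops as the diagram. A dot denotes the contraction of all four indices.

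### 1. One loop and single traces

The basic contractions are

$$
\Delta_s\cdot\Delta_s=d^2,\qquad\Delta_s\cdot\Delta_t=d,\qquad R\cdot R=2\,R\cdot\tilde R=N^2d,
$$

$$
\Delta_s\cdot R=Nd,\qquad\Delta_t\cdot R=0,\qquad\Delta_u\cdot R=-Nd .
$$

They give $C_1\cdot\Delta_s=1$, $C_1\cdot\Delta_{t,u}=-\frac12$ and $C_1\cdot R=C_1\cdot\tilde R=0$. By the Jacobi identity, $R$ and $\tilde R$ span the tree structures. Moreover, the total symmetrisation of $C_1$ vanishes, so $C_1$ annihilates all totally symmetric tensors.

A trace of four generators, in any representation, equals its symmetrisation plus commutator terms. These are tree structures or terms of the form $f^{abe}d^{ecd}$. The latter are odd under charge conjugation, while $C_1$ is even. Hence $C_1$ annihilates every such trace.

A one-loop graph is a ring with trees attached. Writing the trees as nested commutators turns it into a sum of adjoint traces. This proves the first statement of Section IV B.

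For $N=3$, the numerator of (17) has the eigenvalues $5,-2,-\frac13$ on the representations $\mathbf1,\mathbf8,\mathbf{27}$. Multiplying by their dimensions gives (19).

### 2. Two loops

From $T\cdot\Delta_s=\frac56N^2d$ and $T\cdot T=N^2(N^2+36)d/24$ [17], we obtain $C_2\cdot T=0$ and $C_2\cdot\Delta_s=1$. Since $C_2$ is totally symmetric, it suffices to show that every symmetrised graph with at most two loops is a multiple of $T$.

Contract all four legs with the same Lie algebra element $y$, and put $\xi=\operatorname{ad}y$. We have to show that the result is a multiple of $\operatorname{tr}\xi^4$.

A graph vanishes if two external legs meet at a vertex, which covers all trees. Otherwise, each leg inserts $\xi$ on an edge of a vacuum graph. At one loop, this gives $\operatorname{tr}\xi^4$. At two loops, there are two vacuum graphs.

*Theta graph.* The result is $\langle f,\,p(\xi_1,\xi_2,\xi_3)f\rangle$, where $\xi_i$ acts on the $i$-th index of $f^{abc}$ and $p$ is a quartic monomial. The antisymmetry of $f$ allows us to symmetrise $p$, and its invariance gives $(\xi_1+\xi_2+\xi_3)f=0$. Modulo this sum, every symmetric quartic polynomial in three variables is a multiple of $\sum_i\xi_i^4$. Finally, $\langle f,\xi_1^4f\rangle=N\operatorname{tr}\xi^4$.

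*Two rings joined by an edge.* A ring with $j$ insertions gives the vector $\operatorname{tr}(\xi^j\operatorname{ad}t^a)$, where $t^a$ are the generators. This vector commutes with $y$ and vanishes for even $j$. So the joining edge carries no insertion, and the rings carry one and three. The first ring gives $-Ny^a$, and the graph equals $\pm N\operatorname{tr}\xi^4$.

This proves the second statement.

### 3. Optimality

Regard $R$ as an operator on the product of two adjoint representations. Then $R^j$ is the colour factor of a ladder with $j-1$ loops.

On a representation with quadratic Casimir $c$, the eigenvalue of $R$ is $N-c/2$. It equals $N$ on the singlet. The other eigenvalues are $N/2$, $0$, $-1$ and $+1$, where $+1$ is absent for $N=3$. Hence

$$
\Delta_s\propto R\,(R-\tfrac32)(R+1)\quad(N=3),\qquad
\Delta_s\propto R\,(R-\tfrac N2)(R^2-1)\quad(N\ge4).
$$

Thus $\Delta_s$ is a combination of colour factors with at most two and three loops, respectively. This proves the third statement.

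## References

[1] A. Athenodorou and M. Teper, JHEP 11 (2020) 172.

[2] Y. Chen et al., Phys. Rev. D 73, 014516 (2006).

[3] E. V. Souza et al., Eur. Phys. J. A 56, 25 (2020).

[4] M. Q. Huber, C. S. Fischer and H. Sanchis-Alepuz, Eur. Phys. J. C 80, 1077 (2020); arXiv:2503.03821.

[5] J. M. Pawlowski, C. S. Schneider, J. Turnwald, J. M. Urban and N. Wink, arXiv:2212.01113.

[6] S. Lawrence, arXiv:2408.11766; R. Abbott, S. Fields, W. I. Jay, P. Oare and M. Saccardi, arXiv:2605.20509; S. Mutzel and A. Tilloy, arXiv:2606.09791.

[7] K. Lane, Phys. Rev. D 10, 2605 (1974); H. D. Politzer, Nucl. Phys. B 117, 397 (1976); G. P. Lepage and S. J. Brodsky, Phys. Rev. D 22, 2157 (1980).

[8] M. J. Lavelle and M. Schaden, Phys. Lett. B 208, 297 (1988); P. Boucaud et al., Phys. Rev. D 63, 114003 (2001).

[9] D. Dudal, C. P. Felix, M. S. Guimaraes and S. P. Sorella, arXiv:1704.06529.

[10] M. Lüscher and P. Weisz, arXiv:2103.15440.

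[11] E. Seiler, Phys. Lett. B 525, 355 (2002).

[12] K. G. Wilson, Phys. Rev. 179, 1499 (1969); W. Zimmermann, Ann. Phys. 77, 570 (1973); V. A. Smirnov, Commun. Math. Phys. 134, 109 (1990).

[13] M. A. Shifman, A. I. Vainshtein and V. I. Zakharov, Nucl. Phys. B 147, 385 (1979); D. Dudal, M. S. Guimaraes and S. P. Sorella, Phys. Rev. Lett. 106, 062003 (2011).

[14] Z. Bern and D. A. Kosower, Nucl. Phys. B 362, 389 (1991); S. G. Naculich, arXiv:1110.1859; A. C. Edison and S. G. Naculich, arXiv:1207.5511.

[15] G. Eichmann, C. S. Fischer and W. Heupel, arXiv:1505.06336.

[16] D. J. Gross and F. Wilczek, Phys. Rev. D 8, 3633 (1973).

[17] T. van Ritbergen, A. N. Schellekens and J. A. M. Vermaseren, Int. J. Mod. Phys. A 14, 41 (1999).
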